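\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Dg}{D_\mathrm{g}}
\newcommand{\rI}{\rho^\mathrm{I}}
\newcommand{\rII}{\rho^\mathrm{II}}

\begin{document}

\title{Freezing of entropic and geometric quantifiers of correlations in open quantum systems: a complete classification for two qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all two-qubit states whose relative entropy of discord is left unchanged by local unital noise acting on both qubits, with no assumption on the state or on the optimal measurement. We find that both channels must be dephasing and that the state must belong to one of two explicit families, for which we give the exact freezing thresholds. We then show that entropic and Hilbert-Schmidt geometric discords can freeze together, and that this happens only in the second family, which consists of separable states. These results follow from a criterion valid for any number of qubits: entropic freezing requires the ratio between the state and its closest classical state to be diagonal, while geometric freezing requires their difference to be diagonal. Finally, we find necessary and sufficient conditions for a two-qubit state to freeze according to every contractive distance. This extends the known universal freezing theorem and supplies its converse.
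\end{abstract}

\maketitle

\section{Introduction}
Mixed states of a composite system can be nonclassical without being entangled, a feature captured by quantum discord \cite{OZ,HV}. One way to quantify it is to ask how far a state lies from the set of classical states. Relative entropy then gives the relative-entropy-based (REB) discord \cite{Modi}, also known as quantum deficit \cite{Horodecki}, and the Hilbert-Schmidt distance gives the geometric discord \cite{Dakic}. Under local dephasing, discord can stay exactly constant for a finite time \cite{Mazzola,Mazzola2}. Bellomo, Lo Franco and Compagno \cite{Bellomo} showed that this freezing depends on the quantifier. They exhibited Bell-diagonal states for which REB discord is frozen while geometric discord varies, and others for which the roles are reversed.

Later work has enlarged the list of examples. You and Cen found necessary and sufficient conditions for entropic freezing among Bell-diagonal states and a related class with maximally mixed marginals \cite{You}. States with local magnetizations were considered in Refs.~\cite{Li,Chanda}. In particular, Chanda \emph{et al.} gave such conditions for a five-parameter class of X states, under the assumption that the optimal measurement lies along a Cartesian axis \cite{Chanda}. In another direction, many quantifiers were found to freeze on the same Bell-diagonal states \cite{Aaronson}, and Cianciaruso \emph{et al.} proved that this holds for every distance that is contractive, jointly convex and invariant under transposition \cite{Cianciaruso}. All these results start from a chosen class of states, and so leave open which states freeze in general. For coherence, where the reference basis is fixed, a general criterion is known: under strictly incoherent channels all measures freeze if and only if the entropic one does \cite{Yu}.

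Our aim is to remove the restriction on the initial state. We first obtain a freezing criterion for any number of qubits under arbitrary nonunitary local unital channels. We then solve it completely for the REB discord of two qubits, and use the solution to decide when entropic and geometric discords freeze together. Finally, we determine all the two-qubit states that freeze for every contractive distance.

\section{Entropic and geometric quantifiers under local unital noise}
We consider $N$ qubits, a nonempty subset of which is measured. Given a unit vector $\mathbf n^k$ for each measured qubit $k$, let $\Pi_\mathbf{n}$ be the nonselective measurement of the observables $\mathbf n^k\cdot\boldsymbol\sigma$. A state $\chi$ is classical if $\Pi_\mathbf{n}\chi=\chi$ for some choice of axes. For two qubits $A$ and $B$, we speak of the one-sided case when only $A$ is measured and of the two-sided case when both are. REB discord and geometric discord are
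\begin{equation}
D(\rho)=\min_\chi S(\rho\|\chi),\qquad \Dg(\rho)=\min_\chi\Tr(\rho-\chi)^2,
\end{equation}
where $S(\rho\|\chi)=\Tr[\rho(\log_2\rho-\log_2\chi)]$ and both minima run over the same compact set of classical states. If $\Pi_\mathbf{n}\chi=\chi$, then $S(\rho\|\chi)=S(\rho\|\Pi_\mathbf{n}\rho)+S(\Pi_\mathbf{n}\rho\|\chi)$, and likewise for the squared Hilbert-Schmidt distance. A closest classical state with axes $\mathbf n$ is therefore equal to $\Pi_\mathbf{n}\rho$, and
\begin{equation}\label{deficit}
D(\rho)=\min_\mathbf{n}S(\Pi_\mathbf{n}\rho)-S(\rho).
\end{equation}

Throughout the paper the noise is $\Phi=\Phi_1\otimes\cdots\otimes\Phi_N$, where every $\Phi_k$ is unital and not unitary. We call a quantifier \emph{frozen} if it takes the same nonzero value on $\rho$ and on $\Phi\rho$. Since only an input and an output are compared, no assumption of Markovianity is involved.

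Up to unitaries before and after it, a unital qubit channel is a Pauli channel, $X\mapsto\sum_{\mu=0}^3\pi_\mu\sigma_\mu X\sigma_\mu$ \cite{King}. Local unitaries do not affect discord, so we work in a frame where each $\Phi_k$ has this form. If exactly two weights $\pi_\mu$ are positive, the frame can be chosen so that
\begin{equation}
\Phi_kX=\frac{1+\lambda_k}{2}X+\frac{1-\lambda_k}{2}\sigma_3X\sigma_3,\quad 0\le\lambda_k<1,
\end{equation}
and we call the channel dephasing. Otherwise three or four weights are positive. We denote by $\mathcal F$ the algebra of operators that are diagonal in the computational basis and act as the identity on every qubit whose channel is not dephasing.

\subsection{Conditions for freezing for any number of qubits}
In Appendix~\ref{appA} we prove that, whenever $S(\rho\|\chi)$ is finite, $S(\Phi\rho\|\Phi\chi)=S(\rho\|\chi)$ holds if and only if
\begin{equation}\label{ratio}
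\rho=W\chi=\chi W\quad\text{for some } W\in\mathcal F,\ W\ge0.
\end{equation}
This gives the following criterion.

\emph{Theorem 1.} Let $\rho$ be any $N$-qubit state.

(a) Let $\chi$ be any classical state closest to $\rho$ in relative entropy. Then $D(\Phi\rho)\le D(\rho)$, with equality if and only if Eq.~(\ref{ratio}) holds and $\Phi\chi$ is a classical state closest to $\Phi\rho$.

(b) Let $\chi$ be any classical state closest to $\rho$ in Hilbert-Schmidt distance. Then $\Dg(\Phi\rho)\le\Dg(\rho)$, with equality if and only if $\rho-\chi\in\mathcal F$ and $\Phi\chi$ is a classical state closest to $\Phi\rho$.

\emph{Proof.} Each $\Phi_k$ fixes $\I$ and maps $\mathbf n^k\cdot\boldsymbol\sigma$ to a multiple of another spin component. Hence $\Phi\chi$ is classical, as observed in Ref.~\cite{Streltsov}, and
\begin{equation}
D(\Phi\rho)\le S(\Phi\rho\|\Phi\chi)\le S(\rho\|\chi)=D(\rho).
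\end{equation}
Part (a) lists the conditions for equality in the two steps. For part (b), note that $\Phi$ multiplies the Pauli strings in $\mathcal F$ by $1$ and all the others by numbers of modulus less than $1$. Thus $\Tr[\Phi(\rho-\chi)]^2\le\Tr(\rho-\chi)^2$, with equality exactly when $\rho-\chi\in\mathcal F$, and the same chain applies. $\square$

The reduction of freezing to equality in data processing was used for coherence in Ref.~\cite{Yu}. Its advantage here is that it constrains $\rho$ before the optimal measurement is known.

\emph{Corollary.} If $D$ is frozen, then at least two of the channels are dephasing, and $\rho$ is block diagonal with respect to a nontrivial partition of the computational basis.

\emph{Proof.} $W$ is not a multiple of the identity, since otherwise $\rho=\chi$. It commutes with $\rho$, so its eigenspaces give the partition. Suppose that $W$ acts on a single qubit $k$. Then $\chi$ commutes with $\sigma_3$ on that qubit. So does $\rho=W\chi$, which also commutes with the axes of $\chi$ on all the other measured qubits. Thus $\rho$ is classical, a contradiction. $\square$

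In particular, REB discord strictly decreases for every nonclassical state with no vanishing matrix elements, for every $N$.

\subsection{Expressions of the quantifiers for two families of states}
Let $\tau(\mathbf r)=(\I+\mathbf r\cdot\boldsymbol\sigma)/2$. We shall need the two-qubit states
\begin{align}
\rI={}&\tfrac14(\I+c\,\sigma_3\otimes\sigma_3)(\I+m\,\I\otimes\sigma_3+g\,\sigma_1\otimes\sigma_1),\label{typeI}\\
\rII={}&p\,\tau(a\hat{\mathbf z})\otimes\ket0\bra0+(1-p)\,\tau(b\hat{\mathbf x})\otimes\ket1\bra1,\label{typeII}
\end{align}
where $a,b,c,g\in(0,1]$, $m^2+g^2\le1$ and $0<p<1$. In the two-sided case, type I will always mean $m=0$. The state $\rI$ has Bloch vector $(0,0,cm)$ on $A$ and correlation matrix $T=\mathrm{diag}(g,-cg,c)$. For $m=0$ it is the Bell-diagonal freezing state of Refs.~\cite{Mazzola,You}, and for $m\ne0$ it appears in Ref.~\cite{Chanda}. Dephasing preserves both forms and only changes
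\begin{equation}\label{evolution}
g\to\lambda_A\lambda_Bg,\qquad b\to\lambda_Ab.
\end{equation}

We introduce the function
\begin{equation}
f(x)=1-S[\tau(x\hat{\mathbf z})]=\frac1{\ln2}\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)},
\end{equation}
and note that $f(\sqrt v)$ is increasing and strictly convex in $v$. The REB discords are
\begin{align}
D(\rI)&=\min\big\{f(c),\,f(\sqrt{m^2+g^2})-f(m)\big\},\label{DI}\\
D(\rII)&=\min\big\{pf(a),\,(1-p)f(b)\big\}.\label{DII}
\end{align}
The two entries of each minimum correspond to measuring $A$ along $\hat{\mathbf x}$ and along $\hat{\mathbf z}$. Intermediate directions can be optimal for general X states \cite{Ye}, and they are excluded for $\rI$ in Appendix~\ref{appB}. For $\rII$, the entropy increase under a measurement of $A$ is
\[
p[f(a)-f(an_3)]+(1-p)[f(b)-f(bn_1)].
\]
It is minimized with $n_2=0$ and is then concave in $n_3^2=1-n_1^2$, which gives Eq.~(\ref{DII}).

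The one-sided geometric discord is $(\Tr K-k_\mathrm{max})/4$, where $K=\mathbf x\mathbf x^\mathsf{T}+TT^\mathsf{T}$, $\mathbf x$ is the Bloch vector of $A$, and $k_\mathrm{max}$ is the largest eigenvalue of $K$ \cite{Dakic}. We have $K=\mathrm{diag}[g^2,c^2g^2,c^2(1+m^2)]$ for $\rI$ and $K=2\,\mathrm{diag}[(1-p)^2b^2,0,p^2a^2]$ for $\rII$, so that
\begin{align}
\Dg(\rI)&=\tfrac14\big[c^2g^2+\min\{g^2,c^2(1+m^2)\}\big],\label{DgI}\\
\Dg(\rII)&=\tfrac12\min\{p^2a^2,(1-p)^2b^2\}.\label{DgII}
\end{align}
Again $\hat{\mathbf x}$ or $\hat{\mathbf z}$ is optimal. For $\rII$, and for $\rI$ with $m=0$, these measurements produce states that are classical on both qubits. Equations~(\ref{DI})--(\ref{DgII}) therefore hold in the two-sided case too. They also remain valid for $g=0$ and $b=0$.

\section{Comparisons between the quantifiers for arbitrary two-qubit states}
We now show that no other two-qubit states have frozen REB discord. States are identified up to the symmetries of the problem: rotations of either qubit about $\hat{\mathbf z}$, flips $\sigma_1$ of either qubit and, in the two-sided case, exchange of the two qubits together with their channels.

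\subsection{All the states with frozen REB discord}
\emph{Theorem 2.} The REB discord of a two-qubit state $\rho$ is frozen if and only if both channels are dephasing and either $\rho=\rI$ with
\begin{equation}\label{condI}
f\Big(\sqrt{m^2+\lambda_A^2\lambda_B^2g^2}\Big)-f(m)\ge f(c),
\end{equation}
or $\rho=\rII$ with
\begin{equation}\label{condII}
(1-p)f(\lambda_Ab)\ge pf(a).
\end{equation}

\emph{Proof.} Under dephasing, the first entry of each minimum in Eqs.~(\ref{DI}) and (\ref{DII}) is constant and positive, while the second strictly decreases. Hence Eqs.~(\ref{condI}) and (\ref{condII}) are necessary and sufficient within the two families.

Suppose now that $D$ is frozen for an arbitrary $\rho$. By the Corollary both channels are dephasing, and by Theorem 1 a closest classical state satisfies $\rho=W\chi=\chi W$ with $W$ diagonal. If $\chi$ commuted with $\sigma_3$ on every measured qubit, so would $\rho$, which would be classical. We may thus assume that $\chi$ does not commute with $\sigma_3\otimes\I$. After a rotation of $A$ about $\hat{\mathbf z}$,
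\begin{align*}
\chi&=\I\otimes M_0+(n_1\sigma_1+n_3\sigma_3)\otimes M_1,\\
W&=\I\otimes W_0+\sigma_3\otimes W_1,
\end{align*}
with $n_1\ne0$, $M_1\ne0$ and $W_0,W_1$ diagonal. In the two-sided case we also have $[M_0,M_1]=0$. The product is
\begin{align}
W\chi={}&\I\otimes(W_0M_0+n_3W_1M_1)+n_1\sigma_1\otimes W_0M_1\nonumber\\
&+in_1\sigma_2\otimes W_1M_1\nonumber\\
&+\sigma_3\otimes(n_3W_0M_1+W_1M_0).
\end{align}
It is Hermitian, so each of the four coefficients on $B$ is Hermitian. This gives
\begin{gather}
[W_0,M_1]=0,\quad \{W_1,M_1\}=0,\quad [W_1,M_0]=0,\label{comm1}\\
[W_0,M_0]+n_3[W_1,M_1]=0.\label{comm2}
\end{gather}

If $W_1=0$, then $W_0$ commutes with $M_0$ and $M_1$, and $\rho$ is classical. Hence $W_1=\mathrm{diag}(v_0,v_1)\ne0$. The anticommutation relation reads $(v_j+v_k)(M_1)_{jk}=0$. Since $M_1\ne0$, either $v_0=-v_1$ or exactly one of $v_0,v_1$ vanishes. In both cases $v_0\ne v_1$, so $M_0$ is diagonal.

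In the first case $W_1=c\sigma_3$ with $c\ne0$, and $M_1$ has zero diagonal. A rotation of $B$ gives $M_1=g\sigma_1/4$ with $g>0$, and we write $M_0=(\I+m\sigma_3)/4$. The first of Eqs.~(\ref{comm1}) forces $W_0\propto\I$. Equation~(\ref{comm2}) then gives $n_3=0$, and $\Tr\rho=1$ gives $W_0=\I$. Positivity of $W$ and $\chi$ gives $|c|\le1$ and $m^2+g^2\le1$. In the two-sided case $[M_0,M_1]=0$ gives $m=0$. The signs of $c$ and $n_1$ can be fixed by symmetries, so $\rho$ is of type I.

In the second case, after a possible flip of $B$, we have $W_1=a\ket0\bra0$ with $a\ne0$, and $M_1\propto\ket1\bra1$. Writing $W_0=\mathrm{diag}(w_0,w_1)$ and $\mathbf n=(n_1,0,n_3)$, we obtain
\begin{align*}
\chi={}&\tfrac p2\,\I\otimes\ket0\bra0+(1-p)\,\tau(b\mathbf n)\otimes\ket1\bra1,\\
\rho={}&\tfrac p2(w_0\I+a\sigma_3)\otimes\ket0\bra0\\
&+w_1(1-p)\,\tau(b\mathbf n)\otimes\ket1\bra1.
\end{align*}
Here $b\ne0$ and $p<1$ because $M_1\ne0$, and $p>0$ because $\rho$ is not a product state. In the two-sided case the axis of $\chi$ on $B$ must commute with $M_1$. It is therefore $\hat{\mathbf z}$, and measuring it leaves $\rho$ unchanged. In both settings, then, $\chi$ is obtained from $\rho$ by measuring $A$ along $\mathbf n$. Comparing blocks gives $w_0=w_1=1$ and $an_3=0$. After fixing signs, $\rho$ is of type II. $\square$

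Condition (\ref{condI}) is the one obtained in Ref.~\cite{Chanda} for X states with a Cartesian optimal measurement. Theorem 2 removes both assumptions. It also shows that one further family exists, which we have not found in the earlier literature on freezing.

The theorem has a consequence for the original discord of Ref.~\cite{OZ}, which can be written as
\[
\delta(\rho)=\min_\mathbf{n}[S(\rho\|\Pi_\mathbf{n}\rho)-S(\rho_A\|\Pi_\mathbf{n}\rho_A)].
\]
It equals the one-sided $D$ when $\rho_A=\I/2$, and $\Phi$ preserves this condition. Within the twelve-parameter class of states with $\rho_A=\I/2$, the discord $\delta$ is therefore frozen exactly when both channels are dephasing, $\rho=\rI$ with $m=0$, and $\lambda_A\lambda_Bg\ge c$.

\subsection{Comparison between the dynamics of REB and geometric discords}
\emph{Theorem 3.} For two qubits, $D$ and $\Dg$ are both frozen if and only if both channels are dephasing, $\rho=\rII$, Eq.~(\ref{condII}) holds, and
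\begin{equation}\label{condg}
(1-p)\lambda_Ab\ge pa.
\end{equation}
In particular, they are never both frozen for an entangled state.

\emph{Proof.} By Theorem 2 only the two families need to be examined. The right-hand side of Eq.~(\ref{DgI}) is strictly increasing in $g$, so $\Dg(\rI)$ strictly decreases. By Eq.~(\ref{DgII}), $\Dg(\rII)$ is unchanged exactly when Eq.~(\ref{condg}) holds. The states $\rII$ are separable. $\square$

We apply these results to the non-Markovian model of Refs.~\cite{Mazzola2,Bellomo}. There the coherences of each qubit are multiplied by $\Lambda(\nu)=e^{-\nu}[\cos\mu\nu+\sin(\mu\nu)/\mu]$ at the dimensionless time $\nu$. The sign of $\Lambda$ amounts to a local rotation.

Suppose that $D$ takes the same nonzero value at two times with $|\Lambda(\nu_1)|>|\Lambda(\nu_2)|$. Then $\rho(\nu_2)$ is a dephased version of $\rho(\nu_1)$, so $\rho(\nu_1)$ is of type I or II. Inverting Eq.~(\ref{evolution}) shows that $\rho(0)$ is of the same type. Equations~(\ref{DI}) and (\ref{DII}) then give the whole evolution. Thus, for an arbitrary initial state, a nonzero plateau of $D$ can occur only at the initial value $D[\rho(0)]$. It occupies exactly the times at which Eq.~(\ref{condI}) or (\ref{condII}) holds with $\lambda_A=\lambda_B=|\Lambda(\nu)|$. The argument does not use the form of $\Lambda$.

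The two examples of Ref.~\cite{Bellomo} illustrate the two parts of Theorem 1. The first is $\rI$ with $g=1$, $c=0.6$ and $m=0$, for which the ratio $W=\I+c\,\sigma_3\otimes\sigma_3$ is diagonal. The second has $T=\mathrm{diag}(0.6,0,0.4)$, for which the difference $\rho-\chi=0.1\,\sigma_3\otimes\sigma_3$ is diagonal.

Theorem 3 adds a third behavior. For $\rII$ with $p=1/2$, $b=1$ and $a=0.6$, both $D=f(0.6)/2$ and $\Dg=0.045$ stay constant as long as $|\Lambda(\nu)|\ge0.6$, although the state evolves. The disagreement found in Ref.~\cite{Bellomo} therefore extends to every two-qubit state with frozen REB discord, apart from the states singled out by Theorem 3.

\section{Contractive distances and universal freezing}
We call contractive distance any nonnegative function $d(\rho,\chi)$ that does not increase when the same two-qubit channel is applied to both arguments. We set $D_d(\rho)=\inf_\chi d(\rho,\chi)$, with $\chi$ classical. Following Ref.~\cite{Cianciaruso}, $d$ is called bona fide if it is also jointly convex and invariant under transposition. Symmetry is not required, and both relative entropy and trace distance are bona fide.

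\emph{Theorem 4.} For a nonclassical two-qubit state $\rho$, the following are equivalent.

(i) $D_d(\Phi\rho)=D_d(\rho)$ for every contractive $d$.

(ii) $D_d(\Phi\rho)=D_d(\rho)$ for every bona fide $d$.

(iii) Both channels are dephasing and $\rho=\rI$ with $\lambda_A\lambda_Bg\ge c$.

The implication (iii)$\,\Rightarrow\,$(ii) for $m=0$ is the theorem of Ref.~\cite{Cianciaruso}. Theorem 4 allows $m\ne0$ in the one-sided case, dispenses with convexity and transposition invariance, and gives the converse.

\emph{Proof.} Clearly (i) implies (ii). We next bound $D_d(\rI)$ from both sides. Let $P_\pm=(\I\pm\sigma_3\otimes\sigma_3)/2$ and $\omega_x=(\I+x\,\sigma_3\otimes\sigma_3)/4$.

The classical state $\chi=(\I+m\,\I\otimes\sigma_3+g\,\sigma_1\otimes\sigma_1)/4$ commutes with $P_\pm$, and $\Tr P_\pm\chi=1/2$. Therefore $X\mapsto2\sum_\pm\Tr(P_\pm X)P_\pm\chi$ is a channel, a variant of the rephasing channel of Ref.~\cite{Cianciaruso}. It maps $\omega_c$ to $\rI$ and $\omega_0$ to $\chi$, so
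\begin{equation}\label{upper}
D_d(\rI)\le d(\omega_c,\omega_0).
\end{equation}

Now let $\chi'$ be any classical state, with axis $\mathbf n$ on $A$. Choose a unit vector $\mathbf e=(e_1,0,e_3)$ orthogonal to $\mathbf n$. The vector $\mathbf t=T^\mathsf{T}\mathbf e=(ge_1,0,ce_3)$ has length at least $c_*=\min\{g,c\}$. Hence the observable
\[
O=\frac{c_*}{|\mathbf t|^2}\,(\mathbf e\cdot\boldsymbol\sigma)\otimes(\mathbf t\cdot\boldsymbol\sigma)
\]
satisfies $-\I\le O\le\I$, $\Tr O\rI=c_*$ and $\Tr O\chi'=0$. The channel $X\mapsto\frac14\sum_\pm\Tr[(\I\pm O)X]P_\pm$ maps $\rI$ to $\omega_{c_*}$ and $\chi'$ to $\omega_0$. Thus
\begin{equation}\label{lower}
D_d(\rI)\ge d(\omega_{c_*},\omega_0).
\end{equation}
For $g\ge c$ the two bounds coincide and do not depend on $g$. With Eq.~(\ref{evolution}), this proves that (iii) implies (i).

Assume now (ii). Taking for $d$ the relative entropy, Theorem 2 shows that the channels are dephasing and that $\rho$ is of type I or II.

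For type I we take $d=\|\rho-\chi\|_1$. Equations~(\ref{upper}) and (\ref{lower}), together with $\|\rI-\Pi_{\hat{\mathbf z}}\rI\|_1=g$, give $D_d(\rI)=\min\{g,c\}$, a special case of the formula of Ref.~\cite{Ciccarello}. This value is preserved only if $\lambda_A\lambda_Bg\ge c$.

It remains to exclude type II. For $0<\zeta<1$, define
\begin{equation}
d_\zeta(\rho,\chi)=\Tr[(1-\zeta)\chi-\rho]_++\Tr[\rho-(1+\zeta)\chi]_+,
\end{equation}
where $X_+$ is the positive part of $X$. This function is continuous and bona fide. It vanishes exactly when
\begin{equation}\label{sandwich}
(1-\zeta)\chi\le\rho\le(1+\zeta)\chi.
\end{equation}
If $\chi$ commutes with $U=(\mathbf n\cdot\boldsymbol\sigma)\otimes\I$, then Eq.~(\ref{sandwich}) holds for $U\rho U$ as well, and it follows that
\begin{equation}\label{order}
(1+\zeta)\rho-(1-\zeta)U\rho U\ge0.
\end{equation}
Conversely, Eq.~(\ref{order}) and its conjugate by $U$ give Eq.~(\ref{sandwich}) with $\chi=(\rho+U\rho U)/2$. For $\rho=\rII$ this $\chi$ is classical on both qubits.

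On a block $\tau(\mathbf r)$ of $\rII$, Eq.~(\ref{order}) reads $r_\perp^2\le k(1-r^2)$. Here $r_\perp$ is the component of $\mathbf r$ orthogonal to $\mathbf n$, and $k=\zeta^2/(1-\zeta^2)$. The two blocks thus require
\[
1-n_3^2\le k(a^{-2}-1),\qquad 1-n_1^2\le k(b^{-2}-1).
\]
The left-hand sides add up to $1+n_2^2$, and for $n_2=0$ they can take any two nonnegative values with sum $1$. Therefore
\begin{equation}\label{zero}
D_{d_\zeta}(\rII)=0\iff k(a^{-2}+b^{-2}-2)\ge1.
\end{equation}
By Eq.~(\ref{condII}) we have $0<\lambda_Ab<b\le1$. We can thus choose $\zeta$ so that the inequality in Eq.~(\ref{zero}) is saturated when $b$ is replaced by $\lambda_Ab$. It then fails for $b$, so that $D_{d_\zeta}(\Phi\rho)=0<D_{d_\zeta}(\rho)$, contradicting (ii). The same holds for the bona fide distance $d_\zeta+\epsilon\|\rho-\chi\|_1$ with $0<2\epsilon<D_{d_\zeta}(\rho)$, in the sense that $D_d(\Phi\rho)\le2\epsilon<D_d(\rho)$. This distance vanishes only for $\rho=\chi$. $\square$

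Theorems 2 and 4 show that the criterion of Ref.~\cite{Yu} does not carry over from coherence to discord. States of type II can have frozen REB discord, but they never freeze for all distances. A second failure occurs for type I with $m\ne0$ and $m^2+c^2\le1$. Strict convexity gives $f(\sqrt{m^2+c^2})-f(m)>f(c)$, so the entropic plateau lasts strictly longer than the universal one.

\section{Conclusions}
We have classified all the two-qubit states whose REB discord is frozen when both qubits undergo local unital noise. Only dephasing allows freezing, and only for the two families in Eqs.~(\ref{typeI}) and (\ref{typeII}). The first family contains all the states that freeze for every contractive distance, and its Hilbert-Schmidt discord always decreases. The second contains all the states for which entropic and geometric discords freeze together, and it never freezes universally. Hence no two-qubit state has its discord frozen both for the Hilbert-Schmidt distance and for all contractive distances. The inequivalence pointed out in Ref.~\cite{Bellomo} has the same origin for any number of qubits: relative entropy requires the noise to leave invariant the ratio between the state and its closest classical state, and the Hilbert-Schmidt distance requires it to leave invariant their difference.

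Some cases are not covered. For more than two qubits, Theorem 1 still contains an optimization that we have not solved. We have not treated dissipative channels, or settings in which one qubit is free of noise. Finally, our argument applies to the original discord $\delta$ only when $\rho_A=\I/2$, and we leave its classification for arbitrary marginals open.

\appendix
\section{}\label{appA}
We prove here the equality condition (\ref{ratio}). The general theory of equality in data processing is due to Petz \cite{Petz}. We give a direct argument that also covers singular states. It uses Frenkel's integral formula \cite{Frenkel}, in the form given in Ref.~\cite{Hirche},
\begin{equation}\label{frenkel}
S(\rho\|\chi)=\int_1^\infty\!\frac{d\gamma}{\ln2}\left[\frac{\Tr(\rho-\gamma\chi)_+}{\gamma}+\frac{\Tr(\chi-\gamma\rho)_+}{\gamma^2}\right].
\end{equation}
The use of this formula to study equality follows Jen\v{c}ov\'a \cite{Jencova}.

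Suppose that $S(\Phi\rho\|\Phi\chi)=S(\rho\|\chi)<\infty$. Each trace in Eq.~(\ref{frenkel}) is continuous in $\gamma$ and does not increase under $\Phi$, so each is preserved for every $\gamma\ge1$. Since $\Phi$ preserves the trace, $X=\rho-\gamma\chi$ satisfies $\|\Phi X\|_1=\|X\|_1$ for every $\gamma>0$. Writing $X=X_+-X_-$, this means that $\Phi X_+$ and $\Phi X_-$ have orthogonal supports. Consequently
\begin{equation}\label{orth}
\Tr(PX_+P\,P'X_-P')=0
\end{equation}
for all Pauli strings $P,P'$ having positive weight in $\Phi$.

On one qubit, the products of two Pauli operators of positive weight give, up to phases, $\{\I,\sigma_3\}$ if the channel is dephasing, and all four Pauli operators otherwise. Let $G$ be the set of tensor products of these operators. The twirl $E(Y)=|G|^{-1}\sum_{Q\in G}QYQ$ is the orthogonal projection onto $\mathcal F$. By Eq.~(\ref{orth}), $\Tr(X_+QX_-Q)=0$ for all $Q\in G$. Hence $\Tr[E(X_+)E(X_-)]=0$, and $\|E(X)\|_1=\|X\|_1$.

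Define $W=E(\rho)E(\chi)^{-1}\in\mathcal F$, with the inverse taken on the support. Then $W\ge0$. Moreover $E(\rho)=WE(\chi)$, because the support of $\rho$ is contained in that of $\chi$. If $\gamma>0$ is not an eigenvalue of $W$, the Hermitian unitary $O_\gamma=\mathrm{sgn}(W-\gamma)$ belongs to $\mathcal F$, and
\[
\Tr O_\gamma X=\Tr O_\gamma E(X)=\|E(X)\|_1=\|X\|_1.
\]
It follows that $O_\gamma=\pm1$ on the support of $X_\pm$. Thus $O_\gamma$ commutes with $\rho-\gamma\chi$, and $O_\gamma(\rho-\gamma\chi)\ge0$.

Since $O_\gamma$ is constant between consecutive eigenvalues of $W$, it commutes with $\rho$ and $\chi$ separately. The same is then true of each spectral projector $P_w$ of $W$. We obtain $P_w(\rho-\gamma\chi)\le0$ for $\gamma>w$, and $P_w(\rho-\gamma\chi)\ge0$ for $0<\gamma<w$. Letting $\gamma\to w$ gives $P_w\rho=wP_w\chi$. For $w=0$ the first inequality suffices, because $\rho\ge0$. This proves Eq.~(\ref{ratio}).

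Conversely, assume Eq.~(\ref{ratio}). The Kraus operators of $\Phi$ commute with $W$, so $\Phi\rho=W(\Phi\chi)=(\Phi\chi)W$ and $\Tr P_w\Phi\chi=\Tr P_w\chi$. Both relative entropies then equal $\sum_w\Tr(P_w\chi)\,w\log_2w$.

\section{}\label{appB}
We prove here Eq.~(\ref{DI}). By continuity we may assume $c<1$ and $m^2+g^2<1$. Since the two factors in Eq.~(\ref{typeI}) commute, the eigenvalues of $\rI$ are $(1\pm c)(1\pm R)/4$, with independent signs and $R=\sqrt{m^2+g^2}$. Thus $S(\rI)=2-f(c)-f(R)$.

After a measurement of $A$ along $\mathbf n$, the two blocks of the state have eigenvalues $(1+cmn_3\pm R_+)/4$ and $(1-cmn_3\pm R_-)/4$, where
\[
R_\pm^2=(m\pm cn_3)^2+g^2(n_1^2+c^2n_2^2).
\]
At fixed $n_3$ the entropy is smallest when $R_\pm$ are largest, that is, for $n_2=0$. Let $S(v)$ be the resulting entropy, with $v=n_3^2$. Its endpoint values are $S(0)=2-f(R)$ and $S(1)=2-f(c)-f(m)$. By Eq.~(\ref{deficit}), it suffices to show that $S(v)$ is concave on $[0,1]$.

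We set
\begin{gather*}
\eta=c^2m^2,\qquad \kappa=g^2-c^2(1-m^2),\\
\alpha=\sqrt{\eta v},\qquad q=1-R^2+\kappa v.
\end{gather*}
The quantity $q$ is positive on $[0,1]$, because it is affine in $v$ and equals $1-R^2$ and $(1-m^2)(1-c^2)$ at the endpoints. Let $y_1,\dots,y_4$ be the eigenvalues multiplied by $4$. The two blocks give the polynomials $s^2+2(1\pm\alpha)s+q$, so that
\[
P(s)\equiv\prod_i(s+y_i)=Q^2-4\eta vs^2,\quad Q=s^2+2s+q.
\]
The arithmetic-geometric mean inequality, applied to the block of smaller trace, gives $\beta\equiv\sqrt q\le1-\alpha$.

Since $\sum_iy_i=4$, direct integration gives
\[
S(v)=2+\frac1{4\ln2}\int_0^\infty\ln\frac{P(s)}{(1+s)^4}\,ds.
\]
The polynomial $P$ is positive for $s\ge0$, and the first two derivatives of $\ln P$ with respect to $v$ are $O(s^{-2})$ at large $s$. We may therefore differentiate under the integral. Using
\[
\partial_v^2\ln P=-\frac{2(\kappa^2Q^2-8\kappa\eta Qs^2+8\eta^2s^4+4\kappa^2\eta vs^2)}{P^2}
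\]
and discarding the last term, which is nonnegative, we obtain
\begin{equation}\label{second}
-2\ln2\;S''(v)\ge\kappa^2J_0-8\kappa\eta J_1+8\eta^2J_2,
\end{equation}
where $J_k=\int_0^\infty s^{2k}Q^{2-k}P^{-2}\,ds$. The quadratic form on the right is nonnegative if $J_0J_2\ge2J_1^2$, which we now verify.

Substitute $s=\beta e^\theta$ and write $C=\cosh\theta$. Then $Q=2s(1+\beta C)$ and $P=4s^2H$, with
\[
H=(1-\alpha+\beta C)(1+\alpha+\beta C).
\]
Only the even part of $e^{\pm\theta}$ contributes to the integrals over the real line, and we find
\begin{gather*}
J_0=\frac1{4\beta}\int\frac{C(1+\beta C)^2}{H^2}\,d\theta,\qquad J_2=\frac\beta{16}\int\frac{C}{H^2}\,d\theta,\\
J_1=\frac18\int\frac{1+\beta C}{H^2}\,d\theta.
\end{gather*}
By the Cauchy-Schwarz inequality, $J_0J_2\ge\langle C\rangle^2J_1^2$. Here $\langle C\rangle$ is the mean of $C$ with respect to the normalized weight proportional to $(1+\beta C)H^{-2}d\theta$.

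We compare this weight with $(1+C)^{-3}d\theta$. Their ratio has logarithmic derivative
\[
\frac3{1+C}+\frac\beta{1+\beta C}-\frac{2\beta}{1-\alpha+\beta C}-\frac{2\beta}{1+\alpha+\beta C}
\]
with respect to $C$. Since $\beta\le1-\alpha$, both $\beta/(1\pm\alpha+\beta C)$ are at most $1/(1+C)$. In addition, $\beta/(1+\alpha+\beta C)\le\beta/(1+\beta C)$. The derivative is thus nonnegative.

Multiplying a weight by a nondecreasing function of $C$ cannot lower the mean of $C$, by Chebyshev's integral inequality. Therefore
\[
\langle C\rangle\ge\frac{\int(1+C)^{-2}d\theta}{\int(1+C)^{-3}d\theta}-1=\frac{2/3}{4/15}-1=\frac32,
\]
where the integrals are evaluated with the substitution $\tanh(\theta/2)$. Hence $J_0J_2\ge\frac94J_1^2\ge2J_1^2$, and Eq.~(\ref{second}) gives $S''(v)\le0$.

\end{document}
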